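\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rd}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sens}{sens}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\poly}{poly}
\newcommand{\gap}{\mathrm{gap}}

\title{Limits of Entrywise Sampling for Efficient Learning:\\
Running Time Lower Bounds for\\ Eigenvector Computation and Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

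\begin{document}
\maketitle

\begin{abstract}
We prove unconditional running time lower bounds for regression and top eigenvector computation that exceed the size of the input by a polynomial factor. They hold for algorithms with subquadratic memory that read the entries of a data matrix $A\in\R^{O(d)\times d}$ one at a time, each with a small independent error. The entries may be read in any order that does not depend on the data. Alternatively, whole rows may be read in a fully adaptive order. The computation is unrestricted.

For top eigenvector computation we show that $\Omega(d^2\gap^{-1/2}\log(1/\epsilon))$ reads are necessary. For regression, with $\kappa$ the condition number of $A^\top A$, we show that $\Omega(d^2\sqrt{\kappa}\log(1/\epsilon))$ reads are necessary. This holds with $d^2/\poly(\kappa/\epsilon)$ bits of memory and with read errors as small as any fixed power of $\epsilon/\kappa$. Chebyshev iteration attains the regression bound in the same model with nearly linear memory.

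When rows and columns have numerical sparsity $s$ we obtain $\Omega(d\sqrt{s\kappa_F}\log(1/\epsilon))$, where $\kappa_F=\norm{A}_F^2/\lambda_{\min}(A^\top A)$. This agrees with the running time of Carmon, Jin, Sidford and Tian up to logarithmic factors.
\end{abstract}

\section{Introduction}

The conjugate gradient method solves a dense regression problem in time $O(d^2\sqrt\kappa\log(1/\epsilon))$. The Lanczos method finds a top eigenvector in time $\tilde O(d^2/\sqrt{\gap})$. Each bound is a number of iterations multiplied by the cost of an iteration. For methods built from matrix--vector products, the number of iterations is essentially optimal \cite{SER18,BHSW20,DEM26}. It does not follow that the running time is optimal, because an iteration need not look at the whole matrix.

Stochastic methods look at one row per iteration. Gupta and Sidford \cite{GS18} asked when one can gain by making iterations cheaper still. They obtained faster algorithms for numerically sparse matrices by sampling individual entries, as a step towards determining the optimal running times in terms of input size, norms and eigenvalues. Their upper bounds have since been improved \cite{CJST20,BKKS21}. We know of no lower bound that applies to such methods. Counting queries cannot give one, since $O(d^2)$ queries reveal the entire input.

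Iterative methods have to reread the matrix because they keep much less than a copy of it. In this paper we turn this observation into a lower bound. We show that an algorithm that has subquadratic memory and tolerates small errors in the numbers it reads must read the average entry about $\sqrt\kappa$ times. This holds for every schedule of reads that is fixed in advance: rows, columns, tiles, random subsets, recursive patterns that revisit a small part of the matrix many times, and any interleaving of these.

The errors are a real restriction of the model, but they do not by themselves make the problem hard. When they are polynomially small in $\epsilon/\kappa$, one pass suffices for an algorithm with unlimited memory, and Chebyshev iteration keeps its usual rate. The other restriction is that single entries cannot be chosen with full adaptivity. We do not know how to remove either one.

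\subsection{The Problems}

The \emph{numerical sparsity} of a vector $a$ is $\norm{a}_1^2/\norm{a}_2^2$. For a data matrix $A$, let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $A^\top A$. We use $\gap$ for a lower bound on $(\lambda_1-\lambda_2)/\lambda_1$, and $\kappa$ and $\kappa_F$ for upper bounds on $\lambda_1/\lambda_d$ and $\norm{A}_F^2/\lambda_d$.

\begin{definition}[Top Eigenvector Problem]
Let $v_1$ be a unit top eigenvector of $A^\top A$. A random unit vector $w$ has \emph{error} $\E[1-\ip{w}{v_1}^2]$.
\end{definition}

\begin{definition}[Regression Problem]
Let $x_{\mathrm{opt}}$ minimize $\norm{Ax-b}_2$. A random vector $\hat x$ has \emph{error} $\E\min\{1,\norm{\hat x-x_{\mathrm{opt}}}_2^2/\norm{x_{\mathrm{opt}}}_2^2\}$.
\end{definition}

These requirements are weak. For example, achieving $\norm{\hat x-x_{\mathrm{opt}}}_2\le\norm{x_{\mathrm{opt}}}_2/2$ with probability $2/3$ gives error at most $1/2$. So does achieving $w^\top A^\top Aw\ge(1-\gap/4)\lambda_1$ with probability $2/3$.

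\begin{definition}[$(S,\delta)$-Algorithm]
The algorithm has a state of $S$ bits. A \emph{read} of position $(l,m)$ returns $A_{lm}$ plus fresh $\mathcal N(0,\delta^2/d)$ noise. The algorithm runs in \emph{phases}, and its state at the start of a phase determines which of two types the phase has.
\begin{itemize}
\item In an \emph{entry phase}, that state determines a list of at most $d^2/2$ positions, with repetitions allowed. They are read in order.
\item In a \emph{row phase}, the algorithm reads at most $d/2$ entire rows, choosing each one as a function of its current state.
\end{itemize}
After each entry or row, the new state is an arbitrary measurable function of the old state and the values read. The output is a function of the final state. All these functions may also depend on the time, on $b$, and on an unlimited random seed.
\end{definition}

A full matrix of read errors has spectral norm $O(\delta)$. We call an algorithm \emph{oblivious} if the positions it reads depend only on its seed. An oblivious algorithm with $T$ reads has $\lceil 2T/d^2\rceil$ phases. The same is true of an algorithm that reads $T$ entries in the form of adaptively chosen rows. A lower bound of $N$ phases therefore gives a running time lower bound of $\Omega(Nd^2)$ for both kinds. The same bound holds for entrywise algorithms that redesign their schedule from the data up to $N/2$ times.

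\subsection{Our Results}

Formal statements are in Section~\ref{sec:app}. Throughout, $\epsilon\le1/2$ is the error.

\subsubsection{Top Eigenvector Computation}

Normalize so that $\lambda_1=\Theta(1)$. For $d\log_2 d\le S\le d^2\poly(\delta\,\epsilon\,\gap)$, Theorem~\ref{thm:eig} gives a running time lower bound of
\[
\Omega\!\left(\frac{d^2}{\sqrt{\gap}}\log\frac1\epsilon\right).
\]
Up to a factor $\log d$, this is the running time of the Lanczos method with exact reads.

\subsubsection{Regression}

Normalize so that $\lambda_d\ge1$. For $d\log_2d\le S\le d^2\poly(\delta\epsilon/\kappa)$, Theorem~\ref{thm:reg} gives a running time lower bound of
\[
\Omega\!\left(d^2\sqrt\kappa\,\log\frac1\epsilon\right).
\]
Theorem~\ref{thm:upper} shows that this is tight up to a constant factor. In particular, for every $c>0$ there is a $c'>0$ such that memory $d^{2-c}$ forces time $d^{2+c'}$, on instances that one pass solves when memory is unlimited.

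Suppose now that all rows and columns have numerical sparsity at most $s$, and that $Q=\sqrt{s\kappa_F}/d$ exceeds a large constant. For $d\log_2d\le S\le d^2\poly(\delta\epsilon/Q)$, Theorem~\ref{thm:sparse} gives
\[
\Omega\!\left(d\sqrt{s\kappa_F}\,\log\frac1\epsilon\right).
\]
The algorithm of \cite{CJST20} runs in time $\tilde O(d^2+d\sqrt{s\kappa_F})$. It uses exact reads and sampling data structures, so it lies outside our model. Our bound says that no algorithm inside the model improves on it by more than logarithmic factors.

\subsection{Overview of Our Approach}

Both problems reduce to finding the unit vector $x\propto(A^\top A-zI)^{-1}e$. Here $A$ is a square Gaussian matrix, $e$ is fixed, and $z$ lies at distance $\eta^2$ from an end of the spectrum. We show that each phase shrinks the unknown part of $x$ by a factor of only $1-O(\eta)$.

We cut the computation into blocks that each read a small fraction of $A$, and condition on the states between blocks. Because reads are noisy, the posterior density of $A$ is smooth. Because states are short, each block adds curvature to the log-density in only a few directions. For a block that computes part of a product $Aw$, these are the directions that change $Aw$. We call a perturbation of $A$ \emph{insensitive} if it avoids all such directions.

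A direct induction on how much the algorithm knows about $x$ fails. Reads are very precise, so a Fisher information bound loses a factor $1/\delta^2$ in each phase. Over $1/\eta$ phases we cannot afford even a factor of two. We instead alternate between two objects, and each conversion is nearly lossless.

The first object is a matrix $Y$ whose rows are as close to $x$ as possible subject to being insensitive. The second is the vector $\nu$ whose $m$th coordinate is the divergence, under the posterior, of the vector field $\diag(Ae_m)Y$. Being a divergence makes $\nu$ \emph{unpredictable}: it is nearly orthogonal to everything computable from the states and from the entries of any one block. In particular it is insensitive. The insensitivity of $Y$ makes $\nu$ as close to $x$ as $Y$ was, up to a factor $1-O(\eta)$. Moreover $\nu$ is \emph{flat}, meaning that this closeness is shared equally among its coordinates. Flatness is why the shape of the schedule does not matter.

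To finish, we observe that half of the entries are not read during phase $k$. We build a candidate for the new $Y$ by using the old vector $\nu_{k-1}$ on those entries and the new vector $\nu_k$ on the rest. If $v_k$ measures the quality of the best $Y$, this gives $v_k\ge(1-O(\eta))(v_{k-1}+v_k)/2$ up to a negligible additive term.

\subsection{Previous Results}

\subsubsection{Regression and Eigenvector Algorithms}

Table~\ref{tab} lists the regression bounds closest to ours. For eigenvectors, accelerated shift-and-invert \cite{GHJ16} and its entrywise version \cite{GS18} both take time $\tilde O(d^2/\sqrt\gap)$ on our instances.

\begin{table}[h]
\centering\small
\caption{Bounds for regression on dense $O(d)\times d$ matrices.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Source} & \textbf{Bound} & \textbf{Resource}\\
\hline
Conjugate gradient & $O(d^2\sqrt\kappa\log(1/\epsilon))$ & time\\
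Entrywise SVRG \cite{GS18} & $\tilde O(d^2+d^{4/3}\kappa_F^{1/2}s^{1/6})$ & time\\
Coordinate methods \cite{CJST20} & $\tilde O(d^2+d\sqrt{s\kappa_F})$ & time\\
\hline
\cite{DEM26} & $\Omega(\sqrt\kappa\log(1/\epsilon))$ & matrix--vector products\\
\textbf{This paper} & $\Omega(d^2\sqrt\kappa\log(1/\epsilon))$ & noisy reads, bounded memory\\
\textbf{This paper} & $\Omega(d\sqrt{s\kappa_F}\log(1/\epsilon))$ & noisy reads, bounded memory\\
\hline
\end{tabular}
\end{table}

\subsubsection{Oracle and Memory Lower Bounds}

Gaussian ensembles were used as hard instances for matrix--vector algorithms in \cite{SER18,BHSW20}, and we follow this choice. Lower bounds for general finite sums \cite{WS16} do not transfer to least squares, where one read of a row reveals its summand.

Sharan, Sidford and Valiant \cite{SSV19} proved a memory--sample tradeoff for a stream of isotropic Gaussian equations. It has been sharpened to $\Omega(d\log(1/\epsilon))$ samples \cite{OAI26}. Other memory lower bounds appear in \cite{DKS19,MSSV22}. The authors of \cite{SSV19} also asked for any separation between bounded and unbounded memory when $O(d)$ rows are stored and can be downloaded at will. Our row phases give such a separation for noisy downloads.

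\subsubsection{Time--Space Tradeoffs and Techniques}

Classical tradeoffs for linear systems have the form $TS=\tilde\Omega(d^3)$ \cite{Abr91}, and say nothing once the solution fits in memory. With exact reads and that much memory, known methods give only polylogarithmic factors beyond the input size, even for oblivious programs \cite{BNS92,BSSV03}. This is our reason for using noisy reads, a model studied for decision trees in \cite{FRPU94}.

Several of our tools are borrowed. Cutting a computation into blocks goes back to \cite{BC82}. Bounding a posterior variance by integration by parts is the van Trees method \cite{GL95}. Our use of Brownian motion to study measures of small relative entropy is in the spirit of \cite{Eld18}. The vector $\nu$ resembles an Onsager-corrected step of approximate message passing \cite{BM11}, which was used in \cite{CMW20} to prove lower bounds for first order methods.

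\section{Lower Bound Techniques}\label{sec:tech}

\subsection{Notation}

\textbf{Vectors and matrices:} $\norm\cdot$ is the Euclidean or spectral norm, and $\norm{y}_\Phi^2=y^\top\Phi y$. We write $Y_l$ for row $l$ of $Y$, $\one$ for the all-ones vector, and $\bar\omega$ for the average coordinate of $\omega$. The matrix $1_\Omega\circ Y$ keeps the entries of $Y$ in the set $\Omega$ and is zero elsewhere. $Df[E]$ is the derivative of $f$ in direction $E$, and $\norm{Df}_F$ is its Hilbert--Schmidt norm. For a density $\pi$ and a vector field $V$, let
\[
\partial^*_\pi V=-\dv V-\ip{V}{\nabla\log\pi}.
\]

\noindent\textbf{Parameters:} Fix $\alpha\in(0,1/4]$, $\eta\in[\alpha,1]$, $\delta\ge\alpha$, an even $d$, and an $(S,\delta)$-algorithm with $N\le1/\alpha$ phases. We fix its seed, which is enough for bounds in expectation. The letter $P$ stands for a quantity of the form $\alpha^{-c}$, where the absolute constant $c$ may change from line to line. We set
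\[
M=\lceil\alpha^{-3}\rceil,\qquad B=\lceil\alpha^{-C_1}\rceil,\qquad \zeta=B\sqrt S/d,
\]
and assume $d\log_2d\le S\le\alpha^{C_2}d^2$. No $P$ depends on $C_1$ or $C_2$. We choose $C_1$ large, and then $C_2$ much larger, so that $B\le d/2$ and
\begin{equation}\label{eq:small}
P\,(B^{-1/2}+B\zeta+d^{-c_0})\le\alpha^4
\end{equation}
for every $P$ that occurs. Here $c_0\in(0,1/2]$ is the constant of Lemma~\ref{lem:rmt}.

\medskip\noindent\textbf{The hard instance:} $A\in\R^{d\times d}$ has independent $\mathcal N(0,1/d)$ entries, $e=\one/\sqrt d$, and $z\in\{-\eta^2,4+\eta^2\}$. On the convex set $\cA=\{\norm A^2\le4+\eta^2/2\}$ let
\[
G=(A^\top A-zI)^{-1},\qquad x^*=Ge/\norm{Ge},\qquad x=\chi x^*.
\]
The cutoff $\chi$ equals $1$ when $\norm A^2\le4+\eta^2/4$, equals $0$ outside $\cA$, and is linear in $\norm A^2$ in between. We set $x=0$ outside $\cA$. On $\cA$ we have $\norm A^2\le4.5$ and $\norm G\le2/\eta^2$. Hence $x$ is a $P$-Lipschitz function of $A$, and almost everywhere on $\cA$
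\begin{equation}\label{eq:dx}
Dx[E]=-GA^\top Ex-GE^\top Ax+\ell(E)\,x^*
\end{equation}
for a linear functional with $|\ell(E)|\le P\norm E_F$. Finally, let $\theta$ be the root of $\theta+1/\theta=2-z$ with $|\theta|<1$. Since $|\theta|+1/|\theta|=2+\eta^2$, we have $|\theta|\ge\exp(-\eta)$.

\subsection{Main Lemmas}

The proofs for this section are in Appendix~\ref{app:tech}.

Pad each phase to exactly $d^2/2$ reads. Split it into $B$ consecutive \emph{blocks} of at most $d^2/B$ reads, never splitting a row in a row phase. In this section $b$ indexes blocks. The \emph{message} of a block is the state at its end, together with the indices of its rows in a row phase. It has at most $2S$ bits. Let $\rd_bA$ be the vector of entries read in block $b$, with repetitions. The linear map $\rd_b$ is determined by the first $b$ messages.

Let $\sigma^2=\delta^2/d$. We realize the noise of the $\tau$th read as $W_\tau(\sigma^2)$, for independent Brownian motions $W_\tau$. Draw $t$ uniformly from $(0,\sigma^2/2)$. Let $\F_k$ be generated by $t$, all the values $W_\tau(t)$, and the messages of the first $k$ phases. Revealing a random part of the noise is what gives the derivative bound in the next lemma.

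\begin{lemma}[Curvature of the Posterior]\label{lem:curv}
For each block $b$ there is a matrix $0\preceq\Phi_b\preceq I$, indexed by the reads of the block, with the following properties. It is a smooth function of $\rd_bA$, and this function is determined by $\F_0$ and the first $b$ messages. It satisfies
\[
\E\norm{\Phi_b}_F^2\le8S\qquad\text{and}\qquad\E\norm{D\Phi_b}_F^2\le16Sd/\delta^2,
\]
where the derivative is taken in $\rd_bA$. Given $\F_k$, the matrix $A$ has a smooth positive density $\pi_k$, and for all $V\in\R^{d\times d}$
\begin{equation}\label{eq:hess}
-D^2\log\pi_k[V,V]\le d\norm V_F^2+\frac{2d}{\delta^2}\sum_{b\le kB}\norm{\rd_bV}_{\Phi_b}^2 .
\end{equation}
\end{lemma}

We measure the \emph{sensitivity} of a matrix $Y$ one row at a time:
\[
\sens_k(Y)=\frac1d\sum_{b\le kB}\sum_{l=1}^d\norm{\rd_b(e_lY_l^\top)}_{\Phi_b}^2 .
\]
A position is \emph{$k$-frequent} if it is read more than $M$ times in the first $k$ phases. There are at most $Nd^2/M\le\alpha^2d^2$ such positions.

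For $k\ge1$ we fix a \emph{safe set} $\mathcal S_k$ of exactly $d^2/2$ positions that are not read in phase $k$. In an entry phase we take the first such positions, and then $\mathcal S_k$ is $\F_{k-1}$-measurable. In a row phase we take all positions in the first $d/2$ unread rows. Let $\mathcal S_0$ be any fixed set.

For $u=(u',u'')\in\R^{2d}$ define $\cM_k(u)\in\R^{d\times d}$ by
\[
\cM_k(u)_{lm}=\begin{cases}0&\text{if $(l,m)$ is $k$-frequent,}\\ u'_m&\text{if it is not $k$-frequent and lies in $\mathcal S_k$,}\\ u''_m&\text{otherwise.}\end{cases}
\]
Let $u_k$ maximize the strictly concave quadratic
\[
\Psi_k(u)=\frac1d\sum_{l}\Big(2\ip{\cM_k(u)_l}{x}-\norm{\cM_k(u)_l}^2\Big)-\alpha\norm u^2-\alpha^{-3}\sens_k(\cM_k(u)).
\]
Set $v_k=\E\Psi_k(u_k)$ and $Y=\cM_k(u_k)$. Given $\F_k$, the matrix $Y$ is a Lipschitz function of $A$ that vanishes outside $\cA$. For $w\in\R^d$ we define a vector field on $\R^{d\times d}$, and from it a vector $\nu_k\in\R^d$:
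\[
V_w=-\theta\diag(Aw)\,Y,\qquad(\nu_k)_m=\tfrac1d\,\partial^*_{\pi_k}V_{e_m}.
\]
The second moment of a divergence is a curvature term plus a trace term (Lemma~\ref{lem:ibp}). For our fields the trace term is negligible.

\begin{lemma}[Trace Term]\label{lem:trace}
For each $k$ there is a random variable $\Xi$ with $\E\,\Xi\le P\zeta d^2$ such that, almost surely, for every set $\Omega$ of positions and every orthonormal basis $w_1,\dots,w_d$,
\[
\sum_{a=1}^d\Big|\tr\Big(\big(D(1_\Omega\circ V_{w_a})\big)^2\Big)\Big|\le\Xi .
\]
\end{lemma}

\begin{lemma}[Unpredictability]\label{lem:unpred}
If $w$ is an $\F_k$-measurable unit vector, then $\E\ip{w}{\nu_k}^2\le\alpha^4$. If $\Omega$ is an $\F_k$-measurable set containing no $k$-frequent position, then
\[
\E\sens_k(1_\Omega\circ\one\nu_k^\top)\le\alpha^4 .
\]
\end{lemma}

\begin{lemma}[Flatness]\label{lem:flat}
We have $\E\norm{\nu_k}^2=O(1)$. If $\omega\in[0,1]^d$ is $\F_k$-measurable and $\bar\omega$ is deterministic, then
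\[
\E\sum_m\omega_m\big(2x_m(\nu_k)_m-(\nu_k)_m^2\big)\ge\bar\omega\,\theta^2v_k-O(\alpha).
\]
\end{lemma}

\begin{lemma}[Progress of One Phase]\label{lem:step}
We have $v_0\ge1-O(\alpha)$, and $v_k\ge\theta^4v_{k-1}-O(\alpha)$ for $1\le k\le N$.
\end{lemma}

These lemmas give the bound from which all our applications follow.

\begin{theorem}[Resolvent Lower Bound]\label{thm:main}
With the parameters above, the unit vector $w$ output by the algorithm satisfies
\[
\E\big[\norm x^2-\ip wx^2\big]\ge\exp(-4\eta(N+1))-O(\alpha(N+1)).
\]
\end{theorem}

\section{Applications}\label{sec:app}

In this section $0<\epsilon\le1/2$, $0<\delta\le1$, $d$ is a multiple of $4$, and $C$ is a sufficiently large absolute constant. The proofs are in Appendix~\ref{app:app}.

\subsection{Eigenvector Computation}

We take $z=4+\eta^2$. Appending one known row to $A$ creates an eigenvalue very close to $z$, with an eigenvector very close to $x^*$.

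\begin{theorem}[Top Eigenvector Lower Bound]\label{thm:eig}
Let $0<\gap\le1/9$ and $d\log_2d\le S\le(\delta\,\epsilon\,\gap)^Cd^2$. Suppose an $(S,\delta)$-algorithm has error at most $\epsilon$ on every $(d+1)\times d$ matrix with $4\le\lambda_1\le6$ and $\lambda_2\le(1-\gap)\lambda_1$. Then it uses at least
\[
\frac{\ln(1/\epsilon)}{24\sqrt\gap}-1\quad\text{phases.}
\]
\end{theorem}

\subsection{Linear Regression}

We take $z=-\eta^2$, so that $x^*$ is the direction of a ridge regression solution. Let $\mathcal R(d,\kappa)$ be the set of instances $(A,b)$ with $A\in\R^{2d\times d}$, $I\preceq A^\top A\preceq\kappa I$ and $\norm{A^\top b}\ge\norm b=1$. The last condition keeps $b$ from being nearly orthogonal to the range of $A$.

\begin{theorem}[Regression Lower Bound]\label{thm:reg}
Let $\kappa\ge9$ and $d\log_2d\le S\le(\delta\epsilon/\kappa)^Cd^2$. An $(S,\delta)$-algorithm with error at most $\epsilon$ on all of $\mathcal R(d,\kappa)$ uses at least
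\[
\tfrac1{24}\sqrt\kappa\,\ln(1/\epsilon)-1\quad\text{phases.}
\]
\end{theorem}

\begin{theorem}[Numerically Sparse Regression Lower Bound]\label{thm:sparse}
Let $8\le s\le d$, $Q=\sqrt{s\kappa_F}/d\ge5$ and $d\log_2d\le S\le(\delta\epsilon/Q)^Cd^2$. Consider the instances with $A\in\R^{2d\times d}$, $A^\top A\succeq I$, $\norm A_F^2\le\kappa_F$ and $\norm{A^\top b}\ge\norm b=1$, in which every row and column has numerical sparsity at most $s$. An $(S,\delta)$-algorithm with error at most $\epsilon$ on all of them uses at least
\[
\tfrac1{160}\,Q\ln(1/\epsilon)-1\quad\text{phases.}
\]
\end{theorem}

The last statement is the standard stability of the Chebyshev recurrence. We include it to show that Theorem~\ref{thm:reg} is tight in its own model.

\begin{theorem}[Matching Upper Bound]\label{thm:upper}
Let $\kappa\ge9$, $d\ge C\kappa/\epsilon$ and $\delta\le(\epsilon/\kappa)^C$. There is an oblivious $(O(d\log d),\delta)$-algorithm that has error at most $\epsilon$ on $\mathcal R(d,\kappa)$ and makes $O(d^2\sqrt\kappa\log(1/\epsilon))$ reads. With unlimited memory, $2d^2$ reads suffice.
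\end{theorem}

\appendix

\section{Preliminaries}

\subsection{Integration by Parts}

The following identities are classical.

\begin{lemma}\label{lem:ibp}
Let $\pi$ be a smooth positive density on a Euclidean space, $V$ a compactly supported Lipschitz vector field, and $f$ a Lipschitz function. Then
\[
\E_\pi[f\,\partial^*_\pi V]=\E_\pi Df[V],\qquad
\E_\pi(\partial^*_\pi V)^2=\E_\pi\big[-D^2\log\pi[V,V]+\tr((DV)^2)\big].
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $V$ is smooth. The first identity holds because $\pi\,\partial^*_\pi V=-\dv(\pi V)$. Applying it with $f=\partial_\pi^*V$ gives
\[
\E(\partial_\pi^*V)^2=\E\big[-\ip V{\nabla\dv V}-\ip{DV[V]}{\nabla\log\pi}-D^2\log\pi[V,V]\big].
\]
Applying it with $f=1$ and the field $DV[V]$ gives
\[
-\E\ip{DV[V]}{\nabla\log\pi}=\E\dv(DV[V])=\E\big[\ip V{\nabla\dv V}+\tr((DV)^2)\big].
\]
Substituting the second equation into the first proves the claim.
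\end{proof}

\subsection{Random Matrices}

Besides Gaussian concentration for Lipschitz functions, we use two published results.
\begin{itemize}
\item An $n\times d$ matrix with independent $\mathcal N(0,1/d)$ entries has norm at most $1+\sqrt{n/d}+r$, except with probability $\exp(-dr^2/2)$ \cite{DS01}.
\item For $n=d$, the expected spectral distribution of $A^\top A$ is within Kolmogorov distance $O(d^{-c_0})$ of the Marchenko--Pastur law $\mu$ on $[0,4]$, for an absolute constant $c_0\in(0,1/2]$ \cite{Bai93,GT10}.
\end{itemize}
In terms of $\theta$, the usual formula for the Stieltjes transform of $\mu$ reads
\[
\int\frac{d\mu(\lambda)}{\lambda-z}=\frac\theta{1-\theta},\qquad\int\frac{\lambda\,d\mu(\lambda)}{\lambda-z}=\theta .
\]

\begin{lemma}\label{lem:rmt}
The hard instance satisfies the following.
\begin{enumerate}
\item[(a)] $\Pr[\chi\ne1]\le\exp(-d\eta^4/600)$.
\item[(b)] For $(H,\vartheta)=(G,\theta)$ and for $(H,\vartheta)=(I,1)$,
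\[
\E\Big[1_\cA\sup_{\omega\in[0,1]^d}\frac1d\sum_l\big|(AH\diag(\omega)A^\top)_{ll}-\vartheta\bar\omega\big|\Big]\le Pd^{-c_0}.
\]
\item[(c)] $\E\big[1_\cA\,|e^\top Ge-\theta/(1-\theta)|\big]\le Pd^{-c_0}$.
\item[(d)] $\E\max_l\norm{A_l}_4^2=O(d^{-1/2})$ and $\E\norm x_4^2=O(d^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $r=\eta^2/17$ in the norm bound.

For (b) and (c), let $\bar A$ be the nearest point of $\cA$ to $A$ in Frobenius norm. It is obtained by clipping singular values, and it is a $1$-Lipschitz function of $A$. Let $\bar H$ and $\bar G$ be $H$ and $G$ evaluated at $\bar A$. On $\cA$, the supremum in (b) is the maximum over $y\in\{\pm1\}^d$ and $\omega\in\{0,1\}^d$ of $f_{y,\omega}-\vartheta\bar y\bar\omega$, where
\[
f_{y,\omega}=\tfrac1d\tr\big(\diag(y)\bar A\bar H\diag(\omega)\bar A^\top\big).
\]
Each $f_{y,\omega}$ is $(P/\sqrt d)$-Lipschitz in $A$, and hence subgaussian with parameter $P/d$. The expected maximum of the $4^d$ deviations from the mean is therefore at most $P/\sqrt d$.

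By invariance under row and column permutations, $\E f_{y,\omega}=\bar y\bar\omega\,\E\tr(\bar A^\top\bar A\bar H)/d$. The normalized trace is the integral, against the spectral distribution of $A^\top A$, of a function with total variation at most $P$. Its mean is thus within $Pd^{-c_0}$ of $\vartheta$, which proves (b). Similarly $e^\top\bar Ge$ is $P$-Lipschitz, and its mean is $\E\tr\bar G/d$ by rotation invariance. This proves (c).

For (d), each $\norm{A_l}_4$ is $1$-Lipschitz and has mean at most $(3/d)^{1/4}$, so the first bound follows from concentration. By rotation invariance, the component of $x$ orthogonal to $e$ is a multiple, of size at most $1$, of a uniformly random unit vector $y\perp e$. Since $\norm e_4^4=1/d$ and $\E\norm y_4^4=O(1/d)$, the second bound follows.
\end{proof}

\section{Proofs}

\subsection{Lower Bound Techniques Proofs}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:curv}]
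Fix the first $b$ messages. Let $E_b$ be the set of response sequences on which block $b$ produces its message. Almost surely $E_b$ has positive measure. Write $W_b$ for the Brownian motions of the block, and set
\[
X^r=\rd_bA+W_b(r),\qquad L^r(X)=\Pr\big[X+\mathcal N(0,(\sigma^2-r)I)\in E_b\big].
\]
The block produces this message exactly when $X^{\sigma^2}\in E_b$. This also holds in a row phase, because the message includes the rows chosen. Consequently $\pi_k(A)$ is proportional to $\exp(-d\norm A_F^2/2)$ times the product of the factors $L^t(X^t)$ of the blocks $b\le kB$. In particular it is smooth and positive.

\emph{Curvature at the midpoint.} Let $h=\sigma^2/2$ and let $Z$ be standard Gaussian. Let $\Gamma(X)$ be the covariance of $Z$ conditioned on $X+\sqrt hZ\in E_b$, and let $K(X)$ be the positive part of $I-\Gamma(X)$. Differentiating under the integral gives
\[
-D^2\log L^h=(I-\Gamma)/h\preceq K/h,\qquad0\preceq K\preceq I .
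\]
The conditioned law of $Z$ has relative entropy $\ln(1/L^h(X))$ with respect to the standard Gaussian. Gaussians maximize entropy for a given covariance. So if $\gamma_i$ are the eigenvalues of $\Gamma(X)$, then
\[
\ln\frac1{L^h(X)}\ge\frac12\sum_i(\gamma_i-1-\ln\gamma_i)\ge\frac14\sum_i(1-\gamma_i)_+^2=\frac14\norm{K(X)}_F^2 .
\]
Now $L^h(X^h)$ is the probability of the realized message given $A$, $W_b(h)$ and the earlier messages. Hence $\E\ln(1/L^h(X^h))$ is a conditional entropy of the message, which is at most $2S$. This gives $\E\norm{K(X^h)}_F^2\le8S$.

\emph{Definition of $\Phi_b$.} For $r<h$ we have $L^r(X)=\E L^h(X+\sqrt{h-r}\,Z)$. Let $\E_X$ denote expectation over $X'=X+\sqrt{h-r}\,Z$ reweighted by $L^h(X')/L^r(X)$. Set
\[
\Phi^r(X)=\E_XK(X'),\qquad\Phi_b=\Phi^t(X^t).
\]
As a ratio of Gaussian convolutions, $\Phi^r$ is smooth. Differentiating twice,
\[
D^2\log L^r(X)=\E_XD^2\log L^h(X')+\mathrm{Cov}_X\big(\nabla\log L^h(X')\big)\succeq-\Phi^r(X)/h .
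\]
Since $1/h=2d/\delta^2$, this proves \eqref{eq:hess}.

\emph{The two bounds.} Condition on $A$ and on the first $b$ messages. Then $X^r$ is a Brownian motion conditioned on $X^{\sigma^2}\in E_b$. By Doob's transform it is a Markov process with $dX^r=dW'+\nabla\log L^r(X^r)\,dr$ for a Brownian motion $W'$. The process $\Phi^r(X^r)=\E[K(X^h)\mid X^r]$ is a bounded martingale. Jensen's inequality gives $\E\norm{\Phi_b}_F^2\le8S$. By It\^o's formula the differential of this martingale is $D\Phi^r[dW']$, so
\[
\E\int_0^h\norm{D\Phi^r(X^r)}_F^2\,dr\le\E\norm{K(X^h)}_F^2\le8S .
\]
As $t$ is uniform on $(0,h)$, we get $\E\norm{D\Phi_b}_F^2\le8S/h=16Sd/\delta^2$.
\end{proof}

In the next three proofs $k$ is fixed and we drop it from the notation. Lemma~\ref{lem:ibp} is always applied conditionally on $\F_k$. We first record three facts.

First, if $V$ vanishes on frequent positions then $\sum_b\norm{\rd_bV}^2\le M\norm V_F^2$. So \eqref{eq:hess} gives
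\begin{equation}\label{eq:crude}
-D^2\log\pi[V,V]\le Pd\norm V_F^2 .
\end{equation}

Second, let $\Pi_1,\dots,\Pi_d$ be linear maps into $\R^d$ of norm at most $1$, such that $(\Pi_lu)_m=0$ whenever $(l,m)$ is frequent. Define a symmetric matrix $J_b$ by $u^\top J_bu=\frac1d\sum_l\norm{\rd_b(e_l(\Pi_lu)^\top)}_{\Phi_b}^2$. Let $\Phi_b^{(l)}$ be the principal submatrix of $\Phi_b$ on the reads of row $l$. These submatrices are disjoint, so
\begin{equation}\label{eq:frob}
\norm{J_b}_F\le\frac Md\sum_l\norm{\Phi_b^{(l)}}_F\le\frac M{\sqrt d}\norm{\Phi_b}_F .
\end{equation}
The map $\Phi_b\mapsto J_b$ is linear, so the same inequality holds for derivatives.

Third, $\cM(u)_l=\Pi_lu$ for $\F_k$-measurable maps $\Pi_l$ of this kind. Thus $\Psi(u)=2u^\top\bar\Pi^\top x-u^\top Hu$, where
\[
\bar\Pi=\frac1d\sum_l\Pi_l,\qquad H=\frac1d\sum_l\Pi_l^\top\Pi_l+\alpha I+\alpha^{-3}\sum_{b\le kB}J_b .
\]
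The maximizer is $u=H^{-1}\bar\Pi^\top x$, and $u^\top Hu=\Psi(u)\le\norm x^2\le1$. Therefore
\begin{equation}\label{eq:Y}
\norm Y_F^2\le d,\qquad\norm{Y_l}^2\le\norm u^2\le1/\alpha,\qquad\sens(Y)\le\alpha^3,\qquad\norm{V_w}_F^2\le5\norm w^2/\alpha .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $U$ be the Hilbert--Schmidt norm of $Du$ restricted to directions that vanish on frequent positions. On these directions each $\rd_b$ has norm at most $\sqrt M$. We have
\[
Du[E]=H^{-1}\Big(\bar\Pi^\top Dx[E]-\alpha^{-3}\sum_bDJ_b[E]\,u\Big).
\]
Since $x$ is $P$-Lipschitz with values in $\R^d$, we have $\norm{Dx}_F\le P\sqrt d$. With \eqref{eq:frob} this gives $U\le P\sqrt d+Pd^{-1/2}\sum_b\norm{D\Phi_b}_F$. There are at most $B/\alpha$ blocks, so Lemma~\ref{lem:curv} yields
\[
\E U^2\le P(d+B^2S)\le P\zeta^2d^2 .
\]

The fields vanish outside $\cA$, so assume $A\in\cA$. The mask $\Omega$ only zeroes further rows of the maps $\Pi_l$ in the expression $Y_l=\Pi_lu$. This preserves all the bounds used below, so we suppress it. We also drop the factor $-\theta$.

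For a unit vector $w$, the derivative of $\diag(Aw)Y$ is the composition of
\[
E\mapsto(Ew,\,Du[E])\qquad\text{and}\qquad(\xi,y)\mapsto\diag(\xi)Y+\diag(Aw)\cM(y).
\]
Composing in the opposite order does not change the trace of the square. It gives an operator on $\R^d\oplus\R^{2d}$ with the following four blocks.
\begin{itemize}
\item $T_{11}=\diag(Yw)$. Summed over the basis, $\norm{T_{11}}_F^2$ is at most $\norm Y_F^2\le d$.
\item Row $l$ of $T_{12}$ is $(Aw)_l\,w^\top\Pi_l$, so $\norm{T_{12}}_F^2\le\norm{Aw}^2\le5$.
\item $T_{21}\xi=Du[\diag(\xi)Y]$, so $\norm{T_{21}}_F\le U\max_l\norm{Y_l}\le U/\sqrt\alpha$.
\item $T_{22}=\sum_l(Aw)_lN_l$, where $N_ly=Du[e_l(\Pi_ly)^\top]$. Summed over the basis, $\norm{T_{22}}_F^2$ is at most $\norm A^2\sum_l\norm{N_l}_F^2\le5U^2$.
\end{itemize}
The trace of the square is at most $\norm{T_{11}}_F^2+2\norm{T_{12}}_F\norm{T_{21}}_F+\norm{T_{22}}_F^2$ in absolute value. So we may take $\Xi=d+2d\sqrt{5/\alpha}\,U+5U^2$. Since $1/d\le\zeta\le1$, we get $\E\,\Xi\le P\zeta d^2$.
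\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unpred}]
By linearity, $\ip w\nu=\frac1d\partial_\pi^*V_w$. Lemmas~\ref{lem:ibp} and~\ref{lem:trace}, with \eqref{eq:crude} and \eqref{eq:Y}, give
\[
\E\ip w\nu^2\le d^{-2}(Pd+\E\,\Xi)\le P\zeta\le\alpha^4 .
\]

For the second claim, write $\sens(1_\Omega\circ\one y^\top)=\sum_{b\le kB}y^\top Q_by$. Let $\Omega_b$ be the set of positions read in block $b$. The matrix $Q_b\succeq0$ is determined by $\F_k$ and the entries of $A$ in $\Omega_b$. By \eqref{eq:frob} and Lemma~\ref{lem:curv},
\[
\E\tr Q_b\le\sqrt d\;\E\norm{Q_b}_F\le P\sqrt S .
\]
Let $d\,p_{b,m}$ be the number of reads in block $b$ that fall in $\Omega$ and in column $m$. Since $\Phi_b\preceq I$, we have $Q_b\preceq\diag(p_b)$. Also $\norm{p_b}_\infty\le M$ and $\norm{p_b}_1\le d/B$, so $\norm{p_b}_2\le\sqrt{Md/B}$.

Split $\nu=\nu^{b,\mathrm{out}}+\nu^{b,\mathrm{in}}$ by restricting the fields $V_{e_m}$ to the complement of $\Omega_b$ and to $\Omega_b$. It suffices to bound the quadratic form on each part.

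\emph{Outside the block.} Condition further on the entries in $\Omega_b$. This fixes the eigenvalues $q_a\le M$ and the eigenvectors $w_a$ of $Q_b$. The fields $1_{\Omega_b^c}\circ V_{w_a}$ have no component along the conditioned entries. Their divergences and trace terms are therefore the same on the conditioned slice as in the whole space. Applying Lemma~\ref{lem:ibp} on the slice,
\[
\E\norm{\nu^{b,\mathrm{out}}}_{Q_b}^2=\E\sum_aq_a\ip{w_a}{\nu^{b,\mathrm{out}}}^2\le d^{-2}\,\E\big[Pd\tr Q_b+M\Xi\big]\le P\zeta .
\]
The sum over all blocks is at most $PB\zeta$.

\emph{Inside the block.} Here we use $Q_b\preceq\diag(p_b)$, and the fact that $p_b$ is $\F_k$-measurable. Lemma~\ref{lem:ibp} gives
\[
\E\norm{\nu^{b,\mathrm{in}}}_{Q_b}^2\le d^{-2}\,\E\Big[Pd\sum_l\norm{(1_{\Omega_b}\circ Y)_l}^2\sum_mp_{b,m}A_{lm}^2+M\Xi\Big].
\]
By Cauchy--Schwarz the inner sum is at most $\sqrt{Md/B}\,\norm{A_l}_4^2$. Each nonzero entry of $Y$ lies in at most $M$ of the sets $\Omega_b$, so $\sum_b\norm{1_{\Omega_b}\circ Y}_F^2\le Md$. By Lemma~\ref{lem:rmt}(d), the sum over all blocks is at most
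\[
P\sqrt{d/B}\;\E\max_l\norm{A_l}_4^2+PB\zeta\le P(B^{-1/2}+B\zeta).
\]
The claim now follows from \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
\emph{The linear term.} By Lemma~\ref{lem:ibp},
\[
\E\sum_m\omega_mx_m\nu_m=\frac1d\,\E\sum_m\omega_m\,e_m^\top Dx[V_{e_m}].
\]
We substitute \eqref{eq:dx}. On $\cA$, its three terms contribute the following to the sum over $m$.
\begin{itemize}
\item The first contributes $\theta\sum_l(AG\diag(\omega)A^\top)_{ll}\ip{Y_l}x$.
\item The second contributes $\theta\tr(\diag(\omega)GY^\top\diag(Ax)A)$. In absolute value this is at most $\norm{GY^\top}_F\norm{\diag(Ax)A}_F\le P\sqrt d$.
\item The third is at most $P(\sum_m\norm{V_{e_m}}_F^2)^{1/2}\le P\sqrt d$ in absolute value.
\end{itemize}
Since $|\ip{Y_l}x|\le P$, Lemma~\ref{lem:rmt}(b) and \eqref{eq:small} give
\begin{equation}\label{eq:lin}
\E\sum_m\omega_mx_m\nu_m\ge\bar\omega\,\theta^2\,\E\frac1d\sum_l\ip{Y_l}x-O(\alpha).
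\end{equation}

\emph{The quadratic term.} We have $V_{e_m}=-\theta\sum_lA_{lm}e_lY_l^\top$. For any vectors $f_l$ in an inner product space, $\sum_m\norm{\sum_lA_{lm}f_l}^2\le\norm A^2\sum_l\norm{f_l}^2$. Taking $f_l=\Phi_b^{1/2}\rd_b(e_lY_l^\top)$ and summing over $b$,
\[
\sum_b\sum_m\norm{\rd_bV_{e_m}}_{\Phi_b}^2\le5d\sens(Y)\le5d\alpha^3 .
\]
Now Lemma~\ref{lem:ibp}, \eqref{eq:hess} and Lemma~\ref{lem:trace} give
\[
\E\sum_m\omega_m\nu_m^2\le\theta^2\,\E\frac1d\sum_l(A\diag(\omega)A^\top)_{ll}\norm{Y_l}^2+\frac{10\alpha^3}{\delta^2}+\frac{\E\,\Xi}{d^2}.
\]
Using $\delta\ge\alpha$, Lemma~\ref{lem:rmt}(b) and \eqref{eq:small}, we obtain
\begin{equation}\label{eq:quad}
\E\sum_m\omega_m\nu_m^2\le\bar\omega\,\theta^2\,\E\frac1d\sum_l\norm{Y_l}^2+O(\alpha).
\end{equation}
With $\omega=\one$ this shows $\E\norm\nu^2=O(1)$. The remaining claim follows by subtracting \eqref{eq:quad} from twice \eqref{eq:lin}, because $\frac1d\sum_l(2\ip{Y_l}x-\norm{Y_l}^2)\ge\Psi(u)$.
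\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Lemma~\ref{lem:rmt}(a), $v_0\ge\E\Psi_0(x,x)=(1-2\alpha)\E\chi^2\ge1-O(\alpha)$.

Let $k\ge1$. The vector $u_k$ maximizes $\Psi_k$ pointwise, so $v_k\ge\E\Psi_k(\nu_{k-1},\nu_k)$. We bound the three terms of $\Psi_k$ at this point. The term $\alpha\norm u^2$ has mean $O(\alpha)$ by Lemma~\ref{lem:flat}.

\emph{The sensitivity term.} Write
\[
\cM_k(\nu_{k-1},\nu_k)=1_{\Omega'}\circ\one\nu_{k-1}^\top+1_{\Omega''}\circ\one\nu_k^\top,
\]
where $\Omega'$ and $\Omega''$ are the positions inside and outside $\mathcal S_k$ that are not $k$-frequent. Lemma~\ref{lem:unpred} applies directly to the second summand.

No position of $\Omega'$ is read in phase $k$. So $\sens_k$ and $\sens_{k-1}$ agree on the first summand, and $\Omega'$ consists of the positions of $\mathcal S_k$ that are not $(k-1)$-frequent. In an entry phase this set is $\F_{k-1}$-measurable. In a row phase we enlarge it to all positions that are not $(k-1)$-frequent. This only adds new rows, so it cannot decrease the sensitivity. The type of the phase is $\F_{k-1}$-measurable, so Lemma~\ref{lem:unpred} applies at time $k-1$. Altogether
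\[
\alpha^{-3}\,\E\sens_k\big(\cM_k(\nu_{k-1},\nu_k)\big)\le\alpha^{-3}(2\alpha^4+2\alpha^4)=4\alpha .
\]

\emph{The main term.} Let $\phi_m(y)=2x_my_m-y_m^2$, and note that $\phi_m(y)\le x_m^2$. Let $\omega_m$ be the fraction of column $m$ that lies in $\mathcal S_k$. Then $\bar\omega=1/2$. Moreover $\omega$ is $\F_{k-1}$-measurable, since in a row phase $\omega=\one/2$. The first term of $\Psi_k(\nu_{k-1},\nu_k)$ is at least
\[
\sum_m\omega_m\phi_m(\nu_{k-1})+\sum_m(1-\omega_m)\phi_m(\nu_k)-\frac1d\sum_{(l,m)\ k\text{-frequent}}x_m^2 .
\]
There are at most $\alpha^2d^2$ frequent positions. By Cauchy--Schwarz the last term is at most $\alpha\sqrt d\,\norm x_4^2$, which has mean $O(\alpha)$ by Lemma~\ref{lem:rmt}(d).

Applying Lemma~\ref{lem:flat} at times $k-1$ and $k$, we conclude that
\[
v_k\ge\frac{\theta^2}2\,(v_{k-1}+v_k)-O(\alpha).
\]
The lemma follows because $v_{k-1}\ge0$ and $\theta^2/(2-\theta^2)\ge\theta^4$.
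\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Iterating Lemma~\ref{lem:step} gives $v_N\ge\theta^{4N}-O(\alpha(N+1))$. Let $r=x-\ip wxw$. Then
\[
\norm x^2-\ip wx^2=\norm r^2\ge2\ip r{\nu_N}-\norm{\nu_N}^2\ge2\ip x{\nu_N}-\norm{\nu_N}^2-2|\ip w{\nu_N}| .
\]
The output $w$ is $\F_N$-measurable. By Lemmas~\ref{lem:unpred} and~\ref{lem:flat}, the right side has mean at least $\theta^2v_N-O(\alpha)$. Finally, $|\theta|\ge\exp(-\eta)$.
\end{proof}

\subsection{Application Proofs}\label{app:app}

All three lower bounds use the following form of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:use}
Let $\eta,\delta\in(0,1]$, $\epsilon\in(0,1/2]$ and $\alpha=c(\delta\eta\epsilon)^2$, for a small absolute constant $c$. Suppose $d\log_2d\le S\le\alpha^{C_2}d^2$. If an $(S,\delta)$-algorithm with $N$ phases achieves $\E[\norm x^2-\ip wx^2]\le\epsilon+2\alpha$ on the hard instance, then $N+1\ge\ln(1/\epsilon)/(8\eta)$.
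\end{lemma}

\begin{proof}
Otherwise $N+1\le1/(\eta\epsilon)\le1/\alpha$. Theorem~\ref{thm:main} then gives $\epsilon+2\alpha\ge\sqrt\epsilon-O(c\epsilon)$. This is false for small $c$, because $\sqrt\epsilon\ge1.4\epsilon$.
\end{proof}

In each application, the hypothesis on $S$ implies that of Lemma~\ref{lem:use} once $C$ is large enough. Each data matrix $\hat A$ is built from the Gaussian matrix $A$ and from known entries. A read of a known entry or row is simulated by making a dummy read and taking the noise from the seed.

\subsubsection{Top Eigenvector Computation}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Let $\eta=3\sqrt\gap$ and $z=4+\eta^2$. Then $\theta<0$, and $\beta=-(1-\theta)/\theta$ lies in $(2,4)$. Let $\hat A$ be $A$ with the extra row $\sqrt\beta\,e^\top$. Then
\[
(\hat A^\top\hat A-zI)Ge=(1+\beta e^\top Ge)\,e .
\]
By Lemma~\ref{lem:rmt}(a,c) and Markov's inequality, with probability at least $1-\alpha$ we have $\chi=1$ and $|1+\beta e^\top Ge|\le\alpha^4/5$. Assume this event. Since $\norm{Ge}\ge1/5$,
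\[
\norm{(\hat A^\top\hat A-zI)x^*}\le\alpha^4 .
\]
So some eigenvalue of $\hat A^\top\hat A$ is within $\alpha^4$ of $z$. By interlacing, $\lambda_2\le\norm A^2\le z-3\eta^2/4$, so this eigenvalue is $\lambda_1$. It follows that $4\le\lambda_1\le6$ and $(\lambda_1-\lambda_2)/\lambda_1\ge\eta^2/9=\gap$. Thus the guarantee of the algorithm applies to $\hat A$.

The same two bounds show that the sine of the angle between $x^*$ and $v_1$ is at most $4\alpha^4/(3\eta^2)\le\alpha$. Hence $|\ip w{x^*}^2-\ip w{v_1}^2|\le\alpha$. Accounting for the excluded event, $\E[\norm x^2-\ip wx^2]\le\epsilon+2\alpha$. Lemma~\ref{lem:use} completes the proof.
\end{proof}

\subsubsection{Regression}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $\eta=3/\sqrt\kappa$, $z=-\eta^2$ and
\[
\hat A=\begin{pmatrix}A/\eta\\ I\end{pmatrix},\qquad b=\begin{pmatrix}0\\ e\end{pmatrix}.
\]
For $A\in\cA$ this instance lies in $\mathcal R(d,\kappa)$, and its solution is $\eta^2Ge$. Reading $\hat A$ with noise level $\delta$ amounts to reading $A$ with noise level $\eta\delta$. Let $w=\hat x/\norm{\hat x}$, or any unit vector if $\hat x=0$. Then
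\[
1-\ip w{x^*}^2\le\min\{1,\norm{\hat x-x_{\mathrm{opt}}}^2/\norm{x_{\mathrm{opt}}}^2\}.
\]
So $\E[\norm x^2-\ip wx^2]\le\epsilon$, and Lemma~\ref{lem:use} applies with $\eta\delta$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We use the hard instance in dimension $n=d/2$, with $\eta=5/Q$ and $z=-\eta^2$. Let $\beta=\sqrt{72n/s}$ and
\[
A'=\frac12\begin{pmatrix}A+\beta I&A-\beta I\\ A-\beta I&A+\beta I\end{pmatrix},\qquad
\hat A=\begin{pmatrix}A'/\eta\\ I_d\end{pmatrix},\qquad
b=\frac1{\sqrt2}\begin{pmatrix}0\\ e\\ e\end{pmatrix}.
\]
The matrix $A'$ acts as $A$ on vectors of the form $(y,y)$, and as $\beta I$ on vectors of the form $(y,-y)$. So the solution is proportional to $(Ge,Ge)$.

\emph{The instance is admissible.} Suppose $A\in\cA$. Apart from the rows of the identity block, each row and column of $\eta\hat A$ has $\ell_1$ norm at most $3\sqrt n+\beta$ and squared $\ell_2$ norm at least $\beta^2/2$. Its numerical sparsity is therefore at most $36n/\beta^2+4=s/2+4\le s$. Also
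\[
\norm{\eta\hat A}_F^2\le4.5n+\beta^2n+d\le22d^2/s,
\]
so $\norm{\hat A}_F^2\le\kappa_F$. The remaining conditions are immediate.

\emph{Simulation.} We read $A$ with noise variance $\eta^2\delta^2/n$, which is noise level $\eta\delta$ in dimension $n$. Given a response $r$, draw an independent centered Gaussian $g$ with the same variance. Then $r+g$ and $r-g$ are two independent reads of the entry with variance $2\eta^2\delta^2/n$. After division by $2\eta$ this is the required variance $\delta^2/d$. So one entry of $\hat A$ costs one entry of $A$, and one row costs one row.

A phase in dimension $d$ becomes four phases in dimension $n$. To continue its list we keep a copy of the state from the start of the phase, for a total of $2S$ bits.

Finally, let $w$ be the normalized sum of the two halves of $\hat x$. Projecting onto the vectors $(y,y)$ does not increase the distance to the solution, so $\E[\norm x^2-\ip wx^2]\le\epsilon$. Lemma~\ref{lem:use} gives $4N+1\ge Q\ln(1/\epsilon)/40$.
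\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L(\lambda)=(\kappa+1-2\lambda)/(\kappa-1)$, and let $T_j$ be the Chebyshev polynomials. Choose $q=O(\sqrt\kappa\log(1/\epsilon))$ with $T_q(L(0))\ge4/\epsilon$. Define the polynomial $p$ by
\[
1-\lambda p(\lambda)=T_q(L(\lambda))/T_q(L(0)).
\]
Then $\norm{p(A^\top A)A^\top b-x_{\mathrm{opt}}}\le\epsilon\norm{x_{\mathrm{opt}}}/4$. Since $|p|\le2$ on $[1,\kappa]$, we can write $p=\sum_{j<q}c_j\,T_j\circ L$ with $|c_j|\le4$.

We compute the vectors $T_j(L(A^\top A))A^\top b$ by the three-term recurrence, using one pass over the rows per step. Each pass applies $\tilde A^\top\tilde A$ for a fresh noisy copy $\tilde A$ of $A$, and the first pass computes $\tilde A^\top b$. Except with probability $q\exp(-d/2)\le\epsilon/2$, every copy has $\norm{\tilde A-A}\le4\delta$. In that case the starting vector has relative error $O(\delta)$, and each application of $L(A^\top A)$ has operator norm error $O(\delta)$.

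An error made at one step is propagated by a Chebyshev polynomial of the second kind, which has norm at most $q$. By induction every iterate has error $O(q^2\delta)\norm{A^\top b}$. Since $\norm{A^\top b}\le\kappa\norm{x_{\mathrm{opt}}}$, the error in the output is $O(q^3\kappa\delta)\norm{x_{\mathrm{opt}}}\le\epsilon\norm{x_{\mathrm{opt}}}/8$. Rounding the $O(1)$ stored vectors to $O(\log d)$ bits per coordinate adds at most as much again. So the error is at most $\epsilon^2/4+\epsilon/2\le\epsilon$.

With unlimited memory we store one copy $\tilde A$ and return $(\tilde A^\top\tilde A)^{-1}\tilde A^\top b$. On the same event its relative error is $O(\kappa\delta)$.
\end{proof}

\end{document}
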